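\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{\bf Maximal sets of mutually orthogonal Latin squares\\ of every size and every large order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of mutually orthogonal Latin squares is maximal if no further square is orthogonal to all of its members.
Maximal sets of size one exist for every order $n>3$, and maximal sets of size two were known for every $n>6$ other than twice a prime.
For larger sizes, constructions were available only for restricted orders.
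We show that for every $k$ there is a maximal set of exactly $k$ mutually orthogonal Latin squares of every sufficiently large order $n$.
For $k\ge2$, the squares can be chosen to have at most $(1-(k+2)^{-2})n$ pairwise disjoint common transversals.
The construction rests on weighting the lines of a net modulo a prime.
\end{abstract}

\section{Introduction}

Mutually orthogonal Latin squares (MOLS) are among the oldest objects of design theory.
A set of $k$ MOLS of order $n$ is equivalent to a net of degree $k+2$ and order $n$, and its point graph is strongly regular.
The basic existence theorem is due to Chowla, Erd\H{o}s and Straus~\cite{CES}: for each $k$, there are $k$ MOLS of every sufficiently large order.

This paper concerns the corresponding existence problem for \emph{maximal} sets, that is, sets which are not contained in a set of $k+1$ MOLS.
Given $k$, for which orders is there a maximal set of exactly $k$ squares?
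Since $k+1$ MOLS also exist for all large $n$, the order itself is no obstruction to extending a set.
An obstruction has to be built into the squares, and this has to be done for every $n$, including primes.

For $k=1$ the question asks for a Latin square without an orthogonal mate.
Euler's cyclic squares settle even orders, and Mann~\cite{Mann} settled $n\equiv1\pmod4$ in 1944.
The case $n\equiv3\pmod 4$ was completed in 2006 by Evans~\cite{Evans} and by Wanless and Webb~\cite{WW}, so such a square exists for every $n\notin\{1,3\}$.
For $k=2$, Danziger, Wanless and Webb~\cite{DWW} constructed maximal pairs for all $n>6$ except when $n$ is twice a prime $p\ge11$.
For $k\ge3$ there are many constructions for special orders, using groups, partial spreads or subsquares; see \cite{Drake,DRW} and the survey~\cite{Jung}.
To our knowledge, there was no $k\ge2$ for which all sufficiently large orders had been covered.

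Our main result covers all of them, for every $k$.

\begin{thm}\label{thm:main}
For every integer $k\ge2$ there is an integer $N(k)$ such that, for every $n\ge N(k)$, there is a set of $k$ MOLS of order $n$ with at most
\[
\Bigl(1-\frac1{(k+2)^2}\Bigr)n
\]
pairwise disjoint common transversals.
In particular, this set is maximal.
\end{thm}

Together with the case $k=1$, this shows that for each fixed $k\ge1$ only finitely many orders fail to admit a maximal set of $k$ MOLS.
We do not obtain an explicit value of $N(k)$.

A related construction is the trace exchange of van Dam, Ge and Koolen~\cite{DGK}.
They embed a small plane in a large net or dual Steiner system and swap the traces of two lines on that plane.
This preserves the spectrum, and they use it to obtain graphs with four eigenvalues and large coherent rank.
In Proposition~\ref{prop:single} we apply the same operation to nets whose lines carry weights modulo a prime.
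Call a point balanced if the weights of the lines through it sum to zero.
An exchange keeps the net intact, but it changes which points are balanced, and a single exchange can already turn an extendable net into a maximal one.

To reach every order, we add a bounded number of new lines to a net of order divisible by a prime divisor of $k+1$.
The new lines make the total weight non-zero, so that every transversal must contain an unbalanced point.
The difficulty is to keep the number of unbalanced points below $n$.
We do this with an operation on signed designs, which resembles the trace exchange and removes almost all imbalance that is not forced by a congruence on a single line.
The result is then embedded in a net by the theorem of Barber, K\"uhn, Lo, Osthus and Taylor~\cite{BKLOT}.

Several other ingredients are classical.
The weight obstruction goes back to Euler and Mann, and is a form of the $\Delta$-lemma used in \cite{Evans,WW,DWW}.
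Adding new lines along parallel classes follows Wilson~\cite{Wil74}.
Solving a design problem first with signed multiplicities is an idea of Graver and Jurkat~\cite{GJ} and Wilson~\cite{Wil73}.

Section~\ref{sec:prelim} contains the preliminaries on nets and weightings.
Section~\ref{sec:exchange} introduces trace exchanges in nets and in signed designs.
Section~\ref{sec:properties} proves the two reduction properties of signed designs that we need.
Section~\ref{sec:applications} applies them to construct the nets and proves Theorem~\ref{thm:main}.
Section~\ref{sec:conclusion} contains some final remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nets}

A \emph{net} of degree $m$ and order $n$ has $m$ \emph{parallel classes} of $n$ lines each.
Every point lies on exactly one line of each class, and two lines from different classes meet in exactly one point.
We number the classes by $[m]=\{1,\dots,m\}$ and call these numbers \emph{directions}.
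If each point is identified with the set of lines through it, then a net is a partition into copies of $K_m$ of the edges of the complete $m$-partite graph whose vertices are the lines.

A \emph{transversal} is a set of $n$ points that meets every line exactly once.
A net is \emph{extendable} if its points can be partitioned into transversals, and \emph{maximal} otherwise.
Sets of $k$ MOLS correspond to nets of degree $k+2$.
Under this correspondence, common transversals correspond to transversals, and maximal sets to maximal nets.

We use two existence theorems.

\begin{thm}[\cite{CES}]\label{thm:ces}
For every $m$ there is an integer $j_0\ge1$ such that a net of degree $m$ and order $j$ exists for every $j\ge j_0$.
\end{thm}

The second is the main theorem of \cite{BKLOT}, combined with the fractional decomposition theorem of Montgomery~\cite{Mont}.

\begin{thm}[\cite{BKLOT,Mont}]\label{thm:decomp}
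For every $m\ge3$ there are $\eta>0$ and $t_0$ with the following property.
Let $G$ be an $m$-partite graph whose parts all have size $t\ge t_0$.
Suppose that every vertex has equally many neighbours in each of the other $m-1$ parts, and that this number is at least $(1-\eta)t$.
Then the edges of $G$ can be partitioned into copies of $K_m$.
\end{thm}

\subsection{Weightings}

Let $p$ be a prime.
A \emph{weighting} of a net assigns a weight $w(L)\in\F_p$ to each line $L$.
Its \emph{total weight} is $W=\sum_L w(L)$.
For a point $P$, put
\[
\Delta(P)=\sum_{L\ni P}w(L).
\]
We call $P$ \emph{balanced} if $\Delta(P)=0$, and \emph{unbalanced} otherwise.

\begin{lem}\label{lem:delta}
Every transversal $T$ satisfies $\sum_{P\in T}\Delta(P)=W$.
In particular, if $W\ne0$, then the number of pairwise disjoint transversals is at most the number of unbalanced points.
\end{lem}

\begin{proof}
Each line contains exactly one point of $T$, so its weight occurs exactly once in the sum.
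If $W\ne0$, every transversal therefore contains an unbalanced point.
\end{proof}

The following linear net will supply almost all points of our construction.

\begin{lem}\label{lem:master}
Let $m\ge3$ and let $q\ge m$ be a prime power.
There is a set $\mathcal M\subseteq\F_q^m$ such that $\sum_h z_h=0$ for all $z\in\mathcal M$, and such that for all $h\ne i$ and $x,y\in\F_q$ exactly one $z\in\mathcal M$ has $(z_h,z_i)=(x,y)$.
\end{lem}

\begin{proof}
Choose distinct $\sigma_1,\dots,\sigma_m\in\F_q$ and put $\kappa_h=\prod_{i\ne h}(\sigma_h-\sigma_i)^{-1}$.
Lagrange interpolation gives $\sum_h\kappa_h=\sum_h\kappa_h\sigma_h=0$.
Take the vectors $\bigl(\kappa_h(a+b\sigma_h)\bigr)_{h\in[m]}$ with $a,b\in\F_q$.
\end{proof}

\section{Trace exchanges}\label{sec:exchange}

\subsection{Exchanges in a net}

Let $L$ and $L'$ be distinct parallel lines, and let $T\subseteq L$ and $T'\subseteq L'$.
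Suppose that a line in any other direction meets $T$ if and only if it meets $T'$.
Replacing $L$ and $L'$ by
\[
(L\setminus T)\cup T'\qquad\text{and}\qquad(L'\setminus T')\cup T
\]
gives a net again.
We call this a \emph{trace exchange}.
In \cite{DGK}, the sets $T$ and $T'$ are parallel lines of an affine subplane, and the exchange is realized as a Wang--Qiu--Hu switching~\cite{WQH}.

The next proposition shows the effect of one such exchange.
It is not needed for Theorem~\ref{thm:main}, but it illustrates the weight obstruction.

\begin{pro}\label{prop:single}
Let $r\ge3$ be a power of the prime $p$, and let $n=r^e$ with $e\ge2$.
Consider the extendable net on $\F_n^2$ formed by the lines with slopes in $\F_r\cup\{\infty\}$.
After exchanging the traces of the lines $y=0$ and $y=1$ on the subplane $\F_r^2$, none of the $2r$ exchanged points lies in a transversal.
In particular, the new net is maximal.
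\end{pro}

\begin{proof}
Let $\varphi\colon\F_n\to\F_p$ be additive with $\varphi(1)=1$.
Give the line $y=\sigma x+c$ the weight $\varphi(c)$, and give vertical lines the weight $0$.
Since $\sum_{\sigma\in\F_r}(y-\sigma x)=0$, every point is balanced.
Moreover, $W=r\sum_c\varphi(c)=0$.

After the exchange, the $2r$ exchanged points have $\Delta=\pm1$, and all other points are balanced.
The exchanged points are still pairwise collinear, so a transversal contains at most one of them.
By Lemma~\ref{lem:delta}, it contains none.
\end{proof}

\subsection{Signed designs}

For the rest of the paper, let $m\ge4$.
Let $X$ be a finite set with a surjective weight function $w\colon X\to\F_p$.
A \emph{pattern} is an element $z\in X^m$.
We put $\Delta(z)=\sum_hw(z_h)$ and call $z$ \emph{balanced} if $\Delta(z)=0$.

\begin{de}
A \emph{signed design} on $X$ is a formal integer combination $Y=\sum_zY(z)\,z$ of patterns.
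Its \emph{shadow} $\partial Y$ is the family of matrices $E_{hi}$, for distinct $h,i\in[m]$, given by
\[
E_{hi}(x,y)=\sum_{z:\ z_h=x,\ z_i=y}Y(z)\qquad(x,y\in X).
\]
We write $\Lambda(X)$ for the group generated by the shadows of the balanced patterns.
\end{de}

A signed design with non-negative coefficients is a multiset of patterns, and $|Y|$ then denotes its size.
We write $\mathbf 1$ for the family in which every entry of every matrix is $1$.

\begin{lem}\label{lem:shadow}
Let $(E_{hi})$ be a family of integer matrices with $E_{ih}=E_{hi}^{\top}$.
If, for all $h$ and $x$, the row sum $\sum_yE_{hi}(x,y)$ does not depend on $i$, then this family is the shadow of a signed design.
\end{lem}

\begin{proof}
Subtracting a shadow preserves the hypothesis.
Fix $o\in X$.
Using patterns with exactly two entries different from $o$, we may arrange that $E_{hi}(x,y)=0$ whenever $x,y\ne o$.
Then $E_{hi}(x,o)$ does not depend on $i$ for $x\ne o$, and these entries are cleared by patterns with exactly one entry different from $o$.
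The remaining entries $E_{hi}(o,o)$ are now all equal, and are cleared by the pattern $(o,\dots,o)$.
\end{proof}

The \emph{defect} of $Y$ at $(h,x)\in[m]\times X$ is
\[
R_Y(h,x)=\sum_{z:\ z_h=x}Y(z)\Delta(z)\in\F_p .
\]
If $d(h,x)$ is the common value of the row sums $\sum_yE_{hi}(x,y)$, then
\begin{equation}\label{eq:defect}
R_Y(h,x)=d(h,x)\,w(x)+\sum_{i\ne h}\sum_{y\in X}E_{hi}(x,y)\,w(y).
\end{equation}
Hence the defects depend only on $\partial Y$.
Since they vanish for balanced patterns, they depend only on $\partial Y$ modulo $\Lambda(X)$.

\subsection{Exchanges in a signed design}

Fix a direction $h$.
An \emph{$h$-punctured pattern} is an element $u\in X^{[m]\setminus\{h\}}$.
Write $x*u$ for the pattern obtained by inserting $x$ in position $h$.
Write $\partial_1u$ for the element of $\bigoplus_{i\ne h}\Z[X]$ whose $i$-th component is $u_i$.
Both operations extend linearly to integer combinations of punctured patterns.
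The \emph{trace} of $Y$ on $(h,x)$ is the combination $T$ for which $x*T$ is the part of $Y$ with $z_h=x$.

In $\partial(x*T-x'*T)$, all pairs not involving position $h$ cancel, so this shadow depends only on $\partial_1T$.
Thus, if $\partial_1T=\partial_1T'$, then
\begin{equation}\label{eq:exchange}
\partial(x*T+x'*T')=\partial(x*T'+x'*T).
\end{equation}
This signed exchange resembles a trace exchange.
The following lemma provides a balanced partner for any trace with defect zero.

\begin{lem}\label{lem:partner}
Let $T$ be the trace of $Y$ on $(h,x)$, and suppose that $R_Y(h,x)=0$.
Then there is a combination $T'$ of $h$-punctured patterns such that $\partial_1T'=\partial_1T$ and $x*T'$ involves only balanced patterns.
\end{lem}

\begin{proof}
Let $M$ be the group generated by the elements $\partial_1u$ for which $x*u$ is balanced.
We must show that $\partial_1T\in M$.
For $i\ne h$ and $y,y'\in X$, let $(y-y')_i$ denote $y-y'$ placed in the $i$-th component.

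Let $i,i',h$ be distinct, and suppose that $w(y)-w(y')=w(v)-w(v')$.
Since $m\ge4$ and $w$ is surjective, there is a punctured pattern $u$ with $(u_i,u_{i'})=(y,v')$ such that $x*u$ is balanced.
Changing these two entries to $(y',v)$ keeps it balanced.
Therefore
\[
(y-y')_i\equiv(v-v')_{i'}\pmod M .
\]
Two differences in the same component can be compared through another component.
It follows that the class of $(y-y')_i$ modulo $M$ depends only on $a=w(y)-w(y')$.
Denote this class by $\phi(a)$.
The identity $(y-y')_i+(y'-y'')_i=(y-y'')_i$ shows that $\phi$ is additive on $\F_p$.

Choose $u^0$ such that $x*u^0$ is balanced.
For every punctured pattern $u$, we have
\[
\partial_1u\equiv\partial_1u-\partial_1u^0=\sum_{i\ne h}(u_i-u_i^0)_i\equiv\phi\bigl(\Delta(x*u)\bigr)\pmod M.
\]
Summing with the coefficients of $T$ gives $\partial_1T\equiv\phi\bigl(R_Y(h,x)\bigr)=0$.
\end{proof}

\section{Properties of signed designs}\label{sec:properties}

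In this section we show that a signed design whose defects vanish outside a small set is equivalent, modulo balanced patterns, to a multiset of bounded size.
For $m=4$ one additional linear condition is needed.

\subsection{Reduction to a subset}

\begin{pro}\label{prop:reduce}
Let $X_0\subseteq X$ contain an element of every weight.
Suppose that $R_Y(h,x)=0$ for all $h\in[m]$ and all $x\in X\setminus X_0$.
Then there is a signed design $Y_0$ on $X_0$ such that
\[
\partial Y\equiv\partial Y_0\pmod{\Lambda(X)}.
\]
\end{pro}

\begin{proof}
Suppose that some $x\notin X_0$ occurs in position $h$ of a pattern of $Y$.
Choose $x'\in X_0$ with $w(x')=w(x)$.
Let $T$ be the trace of $Y$ on $(h,x)$, and let $T'$ be given by Lemma~\ref{lem:partner}.
Put
\[
Y'=Y-x*T+x'*T .
\]
By \eqref{eq:exchange}, we have $\partial Y-\partial Y'=\partial(x*T'-x'*T')$.
This lies in $\Lambda(X)$, because both $x*T'$ and $x'*T'$ involve only balanced patterns.

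In particular, $Y'$ has the same defects as $Y$.
The element $x$ no longer occurs in position $h$, and no element outside $X_0$ has been introduced in a new position.
Repeating this step finitely many times gives $Y_0$.
\end{proof}

\subsection{The bounded remainder}

For distinct $h,i$ and $a\in\F_p$, let $D_{hi}(a)$ be the sum of $Y(z)$ over the patterns with $w(z_h)+w(z_i)=a$.
When $m=4$, we call $Y$ \emph{compatible} if
\[
D_{hi}(a)=D_{h'i'}(-a)\qquad\text{whenever }\{h,i,h',i'\}=[4]\text{ and }a\in\F_p.
\]
When $m\ge5$, every signed design is called compatible.
Compatibility is a linear condition on $\partial Y$, and every balanced pattern satisfies it.
It therefore depends only on $\partial Y$ modulo $\Lambda(X)$.

\begin{pro}\label{prop:bounded}
Let $X_0$ have exactly $\nu\ge1$ elements of each weight.
There is a constant $C(m,p,\nu)$ such that, for every compatible signed design $Y_0$ on $X_0$, there is a multiset $S_0$ of patterns on $X_0$ with
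\[
|S_0|\le C(m,p,\nu)\qquad\text{and}\qquad\partial Y_0\equiv\partial S_0\pmod{\Lambda(X_0)}.
\]
\end{pro}

\begin{proof}
Let $Q$ be the group of all shadows on $X_0$, taken modulo $\Lambda(X_0)$.
It is a finitely generated abelian group, determined by $m$, $p$ and $\nu$.

We first show that $\partial Y_0$ has finite order in $Q$.
It suffices to show that $\partial Y_0$ lies in the complex span of $\Lambda(X_0)$.
Equivalently, we must show that $\sum_zY_0(z)f(z)=0$ for every complex function
\[
f(z)=\sum_{h<i}f_{hi}(z_h,z_i)
\]
that vanishes on all balanced patterns.

Identify $X_0$ with the group $\F_p\times\Z/\nu\Z$, so that $w$ is the first projection.
The balanced patterns form a subgroup $H$ of $X_0^m$.
The Fourier expansion of $f$ involves only characters that are non-trivial on at most two coordinates.
Suppose that two distinct such characters have the same restriction to $H$.
Their quotient is $\psi\circ\Delta$ for a non-trivial character $\psi$ of $\F_p$, and this is non-trivial on all $m$ coordinates.
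Hence $m=4$, and the two characters are
\begin{equation}\label{eq:characters}
\psi\bigl(w(z_h)+w(z_i)\bigr)\qquad\text{and}\qquad\psi\bigl(-w(z_{h'})-w(z_{i'})\bigr),
\end{equation}
where $\{h,i,h',i'\}=[4]$.
Distinct characters of $H$ are linearly independent.
Thus $f=0$ if $m\ge5$.
If $m=4$, then $f$ is a linear combination of differences of the pairs in \eqref{eq:characters}, and compatibility gives $\sum_zY_0(z)f(z)=0$.
So $\partial Y_0$ lies in the torsion subgroup of $Q$, which is finite.

Let $U$ be the sum of all patterns on $X_0$, and let $U_0$ be the sum of the balanced ones.
Then $\partial U=p\,\partial U_0\in\Lambda(X_0)$.
By adding a multiple of $U$, we see that every element of $Q$ is represented by a multiset.
Choose one such multiset for each torsion element, and let $C(m,p,\nu)$ be the largest of their sizes.
\end{proof}

\section{Applications to maximal nets}\label{sec:applications}

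From now on, $p$ is a prime divisor of $m-1$.
Let $q\ge m$ be a power of $p$ with $q\ge p^2$.
We take $X=\F_q$, and let $w=\Tr\colon\F_q\to\F_p$ be the field trace.
Each weight is taken by exactly $q/p$ elements.
Put
\[
C=\max_{1\le\nu\le m-1}C(m,p,\nu).
\]
This constant does not depend on $q$.

We construct nets of order $qt+j$.
In each direction there will be $q$ groups of $t$ \emph{ordinary} lines, indexed by $X$, together with $j$ \emph{extra} lines.
We first choose the patterns of groups that certain points will follow, and then turn these patterns into points.

\subsection{The extra lines}

Fix $j\ge1$.
In each direction, give one extra line the weight $1$ and the other $j-1$ extra lines the weight $0$.
Choose $\delta\in\F_q$ with $w(\delta)=-1$.

To an extra line $\ell$ in direction $i$, we attach a family $\mathcal A_\ell$ of $q$ patterns punctured at $i$.
If $w(\ell)=0$, these are $(x,x,\dots,x)$ for $x\in X$.
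If $w(\ell)=1$, they are $(x+\delta,x,\dots,x)$ for $x\in X$.
Since $p$ divides $m-1$, these families have the following properties.
\begin{enumerate}
\item[(A1)] For each $h\ne i$ and $x\in X$, exactly one $u\in\mathcal A_\ell$ has $u_h=x$.
\item[(A2)] Every $u\in\mathcal A_\ell$ satisfies $w(\ell)+\sum_{h\ne i}w(u_h)=0$.
\end{enumerate}

For distinct $h,i$, let $F_{hi}(x,y)$ be the number of pairs $(\ell,u)$ such that $\ell$ is an extra line in a direction other than $h$ and $i$, and $u\in\mathcal A_\ell$ has $(u_h,u_i)=(x,y)$.
Write $F=(F_{hi})$.

\begin{lem}\label{lem:F}
There is a compatible signed design $Y$ on $X$ with $\partial Y=F$ and
\[
R_Y(h,x)=-j\,w(x)\qquad\text{for all }h\in[m]\text{ and }x\in X.
\]
\end{lem}

\begin{proof}
By (A1), all row sums of all the matrices $F_{hi}$ equal $(m-2)j$.
So $F=\partial Y$ for some $Y$, by Lemma~\ref{lem:shadow}.

There are $(m-1)j$ extra lines in directions other than $h$, and their weights sum to $m-1=0$ in $\F_p$.
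By (A1) and (A2), each such line $\ell$ contributes $-w(\ell)-w(x)$ to the double sum in \eqref{eq:defect}.
Hence
\[
R_Y(h,x)=(m-2)j\,w(x)-(m-1)j\,w(x)=-j\,w(x).
\]

If $m=4$, then $p=3$.
Within one family $\mathcal A_\ell$, the sum of the weights in two fixed positions is $2w(x)$ plus a constant, so it is uniformly distributed on $\F_3$.
Thus $D_{hi}(a)=2jq/3$ for all $h,i,a$, and $Y$ is compatible.
\end{proof}

\subsection{The patterns}

\begin{pro}\label{prop:patterns}
There are a multiset $Z$ of patterns on $X$ and an integer $\lambda\ge0$ such that
\[
F+\partial Z=\lambda\mathbf 1,
\]
and at most $\bigl(1-(m-1)^{-2}\bigr)q+C$ members of $Z$ are unbalanced.
\end{pro}

\begin{proof}
Let $\nu\in\{1,\dots,m-1\}$ be congruent to $q/p$ modulo $m-1$.
Choose $X_0\subseteq X$ with exactly $\nu$ elements of each weight.
For each non-zero $a\in\F_p$, partition the $q/p-\nu$ elements of weight $a$ outside $X_0$ into sets of size $m-1$.

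For each such set $B$, of weight $a$, we define $m$ patterns $z^{(1)},\dots,z^{(m)}$.
In position $h$, the pattern $z^{(h)}$ has an element of $X_0$ of weight $ja$, and the other $m-1$ patterns have the $m-1$ elements of $B$, each once.
Every one of these patterns has
\[
\Delta=(m-1)a+ja=ja .
\]
Let $S$ be the multiset of all patterns obtained in this way.
Since $p\le m-1$,
\begin{equation}\label{eq:size}
|S|\le\frac{m(p-1)}{(m-1)p}\,q=\Bigl(1-\frac{m-p}{(m-1)p}\Bigr)q\le\Bigl(1-\frac1{(m-1)^2}\Bigr)q .
\end{equation}

An element $x\notin X_0$ occurs exactly once in each position of $S$ if $w(x)\ne0$, and does not occur if $w(x)=0$.
In both cases $R_S(h,x)=j\,w(x)$.

The multiset $S$ is also compatible.
Indeed, let $m=4$ and fix two positions.
For a set $B$ of weight $a$, the weights in these positions sum to $2a$ in two of its four patterns, and to $(1+j)a$ in the other two.
There are equally many sets of weight $a$ and of weight $-a$.
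Hence $D_{hi}$ is independent of $\{h,i\}$ and is invariant under negation.

Let $Y$ be as in Lemma~\ref{lem:F}.
Then $-(Y+S)$ is compatible, and its defects vanish outside $X_0$.
By Proposition~\ref{prop:reduce}, its shadow is congruent modulo $\Lambda(X)$ to the shadow of a signed design $Y_0$ on $X_0$, which is again compatible.
Proposition~\ref{prop:bounded} and the inclusion $\Lambda(X_0)\subseteq\Lambda(X)$ give a multiset $S_0$ with $|S_0|\le C$ and
\[
F+\partial S+\partial S_0\in\Lambda(X).
\]
Thus $F+\partial(S+S_0+Y_1)=0$ for some signed design $Y_1$ that involves only balanced patterns.

The sum of all balanced patterns on $X$ has shadow $(q^{m-2}/p)\mathbf 1$.
Adding a sufficiently large multiple of this sum to $Y_1$ gives a multiset $Y_2$ of balanced patterns.
Then $Z=S+S_0+Y_2$ satisfies $F+\partial Z=\lambda\mathbf 1$ for some $\lambda\ge0$.
Its unbalanced members lie in $S+S_0$, so the bound follows from \eqref{eq:size}.
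\end{proof}

\subsection{From patterns to nets}

\begin{pro}\label{prop:net}
Suppose that a net of degree $m$ and order $j$ exists.
For every sufficiently large $t$, there is a net of degree $m$ and order $qt+j$, with a weighting of total weight $1$, in which the number of unbalanced points is at most
\[
\Bigl(\bigl(1-(m-1)^{-2}\bigr)q+C\Bigr)t+j^2 .
\]
\end{pro}

\begin{proof}
The lines in direction $h$ are the $j$ extra lines and the ordinary lines $(h,x,g)$, where $x\in X$ and $g\in\Z/t\Z$.
The line $(h,x,g)$ has weight $w(x)$.
For fixed $h$ and $x$, these $t$ lines form the \emph{group} $(h,x)$.
Since $p$ divides $q/p$, we have $\sum_{x\in X}w(x)=0$.
The total weight therefore comes from the extra lines, and equals $m=1$ in $\F_p$.

Take $Z$ and $\lambda$ from Proposition~\ref{prop:patterns}.
List the members of $Z$ and of all the families $\mathcal A_\ell$, with multiplicity, as $z^1,\dots,z^N$.
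Neither $N$ nor $\lambda$ depends on $t$.
Assume that $t>mN$, $t\ge t_0$ and $t\ge\lambda/\eta$, where $t_0$ and $\eta$ come from Theorem~\ref{thm:decomp}.
We define the points, as sets of $m$ lines, in three steps.

\smallskip
\noindent\emph{Points from the patterns.}
For $1\le s\le N$ and $g\in\Z/t\Z$, take the lines
\[
(h,\ z^s_h,\ g+sh),
\]
where $h$ runs over the positions of $z^s$.
If $z^s$ comes from $\mathcal A_\ell$, add the line $\ell$.

By (A1), every extra line meets every ordinary line of another direction in exactly one of these points.
Now consider two groups $(h,x)$ and $(i,y)$ with $h<i$.
Since $F+\partial Z=\lambda\mathbf 1$, exactly $\lambda$ of the listed patterns contain both.
Each of them covers a perfect matching between the two groups, namely the pairs whose last coordinates differ by $s(i-h)$.
As $t>mN$, these differences are distinct, so the $\lambda$ matchings are disjoint.

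\smallskip
\noindent\emph{Points from the linear net.}
Let $\mathcal M$ be as in Lemma~\ref{lem:master}.
For $z\in\mathcal M$, let $G_z$ be the $m$-partite graph on the groups $(1,z_1),\dots,(m,z_m)$ whose edges are the pairs of lines not yet covered.
Every vertex of $G_z$ has exactly $t-\lambda$ neighbours in each other part.
By Theorem~\ref{thm:decomp}, the edges of $G_z$ can be partitioned into copies of $K_m$, and we take these copies as points.
Two groups in different directions belong to exactly one $z\in\mathcal M$.
Hence every pair of ordinary lines in different directions is now covered exactly once.

\smallskip
\noindent\emph{Points on extra lines only.}
Place a net of degree $m$ and order $j$ on the extra lines.
This covers the remaining pairs, so we have a net of order $qt+j$.

\smallskip
The points coming from the families $\mathcal A_\ell$ are balanced by (A2).
The points coming from $G_z$ are balanced because $\sum_hz_h=0$ and $w$ is additive.
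Each unbalanced member of $Z$ gives $t$ unbalanced points, and the last step gives at most $j^2$ more.
The bound now follows from Proposition~\ref{prop:patterns}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=k+2$, and let $p$ be a prime divisor of $m-1$.
Since $C$ does not depend on $q$, we can fix a power $q\ge\max\{m,p^2\}$ of $p$ with
\[
C<\bigl((m-1)^{-2}-m^{-2}\bigr)q .
\]
Let $j_0$ be as in Theorem~\ref{thm:ces}, and write $n=qt+j$ with $j_0\le j<j_0+q$.
Only finitely many values of $j$ occur.
Thus, for all sufficiently large $n$, Proposition~\ref{prop:net} gives a net of degree $m$ and order $n$ with total weight $1$ and at most
\[
(1-m^{-2})qt\le(1-m^{-2})n
\]
unbalanced points.
By Lemma~\ref{lem:delta}, it has at most $(1-m^{-2})n$ pairwise disjoint transversals.
An extension would require $n$ of them, so the net is maximal.
\end{proof}

The theorem has the following form for strongly regular graphs.

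\begin{cor}\label{cor:chromatic}
For every $m\ge4$ and every sufficiently large $n$, there are two strongly regular graphs with parameters
\[
\bigl(n^2,\ m(n-1),\ n-2+(m-1)(m-2),\ m(m-1)\bigr),
\]
one with chromatic number $n$ and one with chromatic number greater than $n$.
\end{cor}

\begin{proof}
The point graph of a net of degree $m$ and order $n$ has these parameters.
Its cocliques have at most $n$ vertices, with equality exactly for transversals.
Its chromatic number is therefore $n$ if the net is extendable, and is larger otherwise.
An extendable net is obtained by deleting a parallel class from a net of degree $m+1$, which exists by Theorem~\ref{thm:ces}.
A maximal net exists by Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For each fixed $k$, maximal sets of $k$ MOLS exist for all but finitely many orders.
The proof treats all orders in the same way, and no factorization of $n$ is used.
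In particular, for $k=2$ it settles all but finitely many of the orders left open in \cite{DWW}.

The role of our signed exchanges differs from that of the trace exchange in \cite{DGK}.
There, exchanges are performed inside one embedded plane in order to create irregularity.
Proposition~\ref{prop:single} is of that kind, and it needs a net in which all points are initially balanced.
When $p$ does not divide $n$, Lemma~\ref{lem:F} shows that our weighting forces an unbalanced point on every ordinary line of non-zero weight.
We therefore use signed designs to remove irregularity: once these forced defects have been matched, Propositions~\ref{prop:reduce} and~\ref{prop:bounded} leave only boundedly many further unbalanced patterns.

The assumption $m\ge4$ is used in Lemma~\ref{lem:partner} and Proposition~\ref{prop:bounded}.
Our method does not cover a single Latin square, for which we rely on \cite{Mann,Evans,WW}.

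Some questions remain.
It would be desirable to have an explicit, or even polynomial, bound on $N(k)$.
Also, our nets are shown only to have few disjoint transversals.
Ryser's conjecture predicts that every Latin square of odd order has a transversal.
Is it true, in contrast, that for every $k\ge2$ and every sufficiently large $n$ there are $k$ MOLS of order $n$ with no common transversal?

\end{document}
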